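\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}
\def\F{{\mathcal F}}\def\L{{\mathcal L}}\def\Ray{{\mathcal R}}\def\1{{\bf 1}}
\def\uS{\underline S}\def\uV{\underline V}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}

\begin{document}

\centerline{\Large\bf The almost sure fluctuations of the critical Gibbs measure}
\medskip
\centerline{\Large\bf of a branching random walk}
\bigskip

\begin{quote}\small
{\bf Summary.} Let $M_n$ be the minimal position and $W_n$ the additive martingale of a non-lattice branching random walk in the boundary case. Hu \cite{H15} left open the almost sure fluctuations of $W_ne^{M_n}$, the inverse of the largest weight in the critical Gibbs measure. We show that the upper limit of $W_ne^{M_n}/(n\log n)$ and the lower limit of $W_ne^{M_n}$ are finite positive constants, and we identify both. The main step is an almost sure form of the Seneta--Heyde theorem of A\"id\'ekon and Shi. Under a slightly stronger moment condition, we describe the rescaled Gibbs measure at every large time. We also show that the Seneta--Heyde approximation fails for at most $(\log n)^{2+o(1)}$ of the first $n$ generations, and that the exponent $2$ is optimal.
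\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A branching random walk on $\R$ starts from one particle at the origin. At each step, every particle is replaced by its children, whose displacements form an independent copy of a point process $\L$. We write $|u|$ for the generation of a particle $u$ and $V(u)$ for its position. We work in the boundary case:
\begin{equation}\label{hyp}
\E[\L(\R)]>1,\qquad \E\sum_{|u|=1}e^{-V(u)}=1,\qquad \E\sum_{|u|=1}V(u)e^{-V(u)}=0 .
\end{equation}
With $\eta:=\sum_{|u|=1}e^{-V(u)}$ and $\widetilde\eta:=\sum_{|u|=1}V(u)_+e^{-V(u)}$, we assume
\begin{equation}\label{int}
\sigma^2:=\E\sum_{|u|=1}V(u)^2e^{-V(u)}<\infty,\qquad
\E\big[\eta(\log_+\eta)^2+\widetilde\eta\log_+\widetilde\eta\big]<\infty .
\end{equation}
We also assume that $\L$ is non-lattice, meaning that no set $a+h\mathbb Z$ carries it almost surely. These hypotheses are in force throughout. The law conditioned on survival is denoted by $\P^*$. Put
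$$M_n:=\min_{|u|=n}V(u),\qquad W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)},$$
with $\min\emptyset=\infty$. The martingale $D_n$ converges a.s.\ to a limit $D_\infty$, which is positive on survival \cite{BK04,A13}. The critical Gibbs measure gives weight $e^{-V(u)}/W_n$ to each particle $u$ of generation $n$.

The behaviour at a fixed large time is well understood. Let $m_n:=\frac32\log n$ and $\theta:=(2/\pi\sigma^2)^{1/2}$. A\"id\'ekon \cite{A13} found a constant $C^*\in(0,\infty)$ such that $\P(M_n>m_n+x)\to\E\exp(-C^*e^xD_\infty)$. A\"id\'ekon and Shi \cite{AS14} obtained the Seneta--Heyde norming
\begin{equation}\label{SH}
\sqrt n\,W_n\longrightarrow\theta D_\infty\qquad\hbox{in probability}.
\end{equation}
Madaule \cite{M16} showed that the rescaled Gibbs measure
$$\nu_n:=\frac1{W_n}\sum_{|u|=n}e^{-V(u)}\delta_{V(u)/(\sigma\sqrt n)}$$
converges in $\P^*$-probability to the Rayleigh law $\Ray(dx):=xe^{-x^2/2}\1_{(x>0)}dx$.

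Along a single realization the picture is different. The minimum returns infinitely often to $\frac12\log n$ \cite{HS09}, and $\limsup\sqrt nW_n=\infty$ \cite{AS14}. Hu \cite{H15} gave integral tests for both phenomena. He also proved that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\sqrt n\,W_n=\theta D_\infty,\qquad\P^*\hbox{-a.s.},
\end{equation}
provided that, for some $\varepsilon_0\in(0,1]$,
\begin{equation}\label{int3}
\E\Big[\eta^{1+\varepsilon_0}+\sum_{|u|=1}|V(u)|^{2+\varepsilon_0}e^{-V(u)}\Big]<\infty .
\end{equation}
The upper limits of $M_n-m_n$ are of order $\log\log n$; see the revised arXiv version of \cite{H16} (earlier versions stated $\log\log\log n$).

These results treat $W_n$ and $M_n$ separately. The question left open in \cite{H15} concerns their joint behaviour: what are the almost sure fluctuations of $W_ne^{M_n}$? The typical order of this product is $n$, so the convergence in law mentioned in \cite{H15} requires a factor $1/n$. To state the answer, define for $x>0$
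$$\rho_x:=\inf\big\{y\ge1:\ \P(M_i\le-x,\ W_ie^{M_i}\le y)>0\hbox{ for some }i\ge1\big\},\qquad \rho:=\lim_{x\to\infty}\uparrow\rho_x .$$

\begin{theorem}\label{t:main}
The constant $\rho$ is finite and, $\P^*$-almost surely,
$$\limsup_{n\to\infty}\frac{W_ne^{M_n}}{n\log n}=\frac{\theta}{C^*},\qquad\qquad \liminf_{n\to\infty}W_ne^{M_n}=\rho .$$
\end{theorem}

Neither limit involves $D_\infty$. If families are finite and the displacements are i.i.d.\ Gaussian, independent of the family size, then $i=1$ gives $\rho=1$. In that case a single particle carries almost all of the Gibbs measure infinitely often. For binary branching with bounded displacements, $\rho>1$. The finiteness of $\rho$ is the analogue on trees of the strong localization of directed polymers \cite{CH06}.

Multiplying the separate upper envelopes of $W_n$ and $e^{M_n}$ loses a factor of at least $\log n$. The next theorem removes this loss. It says that $W_n$ can exceed its Seneta--Heyde value only when the minimum is near $\frac12\log n$.

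\begin{theorem}\label{t:SH}
For every $\delta\in(0,1)$, $\P^*$-almost surely,
$$\limsup_{n\to\infty,\ M_n\ge(\frac12+\delta)\log n}\sqrt n\,W_n=\theta D_\infty .$$
\end{theorem}

The constant $\frac12$ cannot be lowered, since $\liminf M_n/\log n=\frac12$. Under \eqref{int3}, the upper limit is a limit by \eqref{liminf}, and we can say more.

\begin{theorem}\label{t:gibbs}
Assume \eqref{int3}. Each of the following statements holds $\P^*$-almost surely.

{\rm(i)} If $f$ is a given bounded Lipschitz function with $f(0)=0$, then
$$\sqrt n\sum_{|u|=n}e^{-V(u)}f\Big(\frac{V(u)}{\sigma\sqrt n}\Big)\longrightarrow\theta D_\infty\Ray(f).$$
Consequently $\nu_n-(1-p_n)\Ray-p_n\delta_0\to0$ weakly, where $p_n:=1-\theta D_\infty/(\sqrt nW_n)$.

{\rm(ii)} For $\varepsilon>0$, let $N_n(\varepsilon):=\#\{t\le n:|\sqrt tW_t-\theta D_\infty|>\varepsilon\}$. Then
$$\limsup_{n\to\infty}\frac{\log N_n(\varepsilon)}{\log\log n}=2 .$$

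{\rm(iii)} For every $x>0$, $\ \frac1n\#\{t\le n:\ W_te^{M_t}>x\,t\,\theta/C^*\}\to e^{-x}$.
\end{theorem}

Thus the theorems of A\"id\'ekon--Shi and Madaule hold almost surely outside a polylogarithmic set of times. At the exceptional times, the only change in $\nu_n$ is an atom at the origin. We do not treat lattice walks, and we do not refine the upper limit in Theorem \ref{t:main} into an integral test.

The proofs rest on splitting $W_n$ according to when a lineage first falls below a level slightly above $\frac12\log n$. The lineages that never fall form a supermartingale with negligible upward fluctuations. Those that fell long ago have lost their mass. Those that fell recently cannot carry much mass without keeping $M_n$ low.

We also need the upper limits of $M_n$ up to $o(1)$, and we derive them from a tail estimate of Chataignier and Luo \cite{CL26}. That step follows an idea used for branching Brownian motion by Arguin, Bovier and Kistler \cite{ABK13} and by Flath \cite{F25}: condition on an early generation, and show that extremal particles at distant times are nearly independent. The barrier in Lemma \ref{l:key} is that of Mallein \cite{Ma16}.

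Section \ref{s:2} contains preliminaries, and Section \ref{s:3} the estimates on the minimum. Theorems \ref{t:main} and \ref{t:SH} are proved in Section \ref{s:4}, and Theorem \ref{t:gibbs} in Section \ref{s:5}. The letter $c$ denotes positive constants that may change from line to line and may depend on fixed parameters.

\section{Preliminaries}\label{s:2}

\subsection{Many-to-one formula and known results}

Let $(\F_n)$ be the natural filtration. Write $u_r$ for the ancestor of $u$ in generation $r$, and $\uV(u):=\min_{r\le|u|}V(u_r)$. For a particle $w$, the symbols $W^w_i$, $M^w_i$, $\eta_w$, $\widetilde\eta_w$ refer to the subtree of $w$, translated so that $w$ is at the origin.

There is a centered random walk $S$ with variance $\sigma^2$ such that, for $F\ge0$,
\begin{equation}\label{many}
\E\sum_{|u|=n}e^{-V(u)}F(V(u_1),\dots,V(u_n))=\E F(S_1,\dots,S_n).
\end{equation}
Let $\Q$ have density $W_n$ with respect to $\P$ on $\F_n$. Under $\Q$ the tree can be built around a spine $(\xi_r)$, as follows \cite{L97}. The displacements of $\xi_r$ and its brothers are i.i.d.\ in $r$, and $(V(\xi_r))$ has the law of $S$. The brothers start independent branching random walks of law $\P$.

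\begin{fact}\label{f:brw}
{\rm(a)} The event $\Omega_\alpha:=\{\inf_uV(u)\ge-\alpha\}$ has probability at least $1-e^{-\alpha}$.

{\rm(b)} Almost surely, $W_n\le n^{-1/2}(\log n)^2$ for large $n$, and hence $M_n\ge\frac12\log n-2\log\log n$. On survival, $M_n\le\frac12\log n-\log\log n$ infinitely often.

{\rm(c)} There are $K,c_0>0$ such that $\P(\min_{n<t\le2n}M_t\le\frac12\log n+K)\ge c_0$ for all large $n$.

{\rm(d)} If $z_n\to\infty$ and $z_n=o(\sqrt n)$, then $\P(M_n\le m_n-z_n)\sim C^*z_ne^{-z_n}$.
\end{fact}

Part (a) is classical, and (b) follows from Theorems 1.1 and 1.2 of \cite{H15}. Part (c) is Lemma 6.3 of \cite{AS14}; see also Lemma 3.2 of \cite{H15}. Part (d) is contained in Theorem 1.1 of \cite{CL26}, which is proved under our hypotheses and stated there for the maximum.

By \eqref{many}, the following sum has mean at most $\sigma^2k^{-2}$, so
\begin{equation}\label{far}
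\sum_{|u|=k}V(u)e^{-V(u)}\1_{(V(u)>k^3)}\longrightarrow0\qquad\hbox{a.s.}
\end{equation}
For $h\ge0$ put
$$\varphi(h):=\E\min\big(1,\ e^{-2h}((1+h)\eta+\widetilde\eta)^2\big).$$
This function is nonincreasing, and $\varphi(h)\ge\P(\eta\ge1)(1+h)^2e^{-2h}$. For $y\ge0$, $p\in\{1,2\}$ and $q\in\{0,1\}$, splitting the sum where the minimum switches gives
$$\sum_{h\ge0}(1+h)^pe^h\min\big(1,(1+h)^{2q}e^{-2h}y^2\big)\le c\,y(1+\log_+y)^{p+q}.$$
Hence, by \eqref{int},
\begin{equation}\label{phi}
\sum_{h\ge0}(1+h)e^h\varphi(h)<\infty,\qquad\sum_{h\ge0}h^2e^h\,\E\min(1,e^{-2h}\eta^2)<\infty .
\end{equation}

We use L\'evy's conditional Borel--Cantelli lemma in the following form. Let $\tau_1<\tau_2<\cdots$ be stopping times. Suppose that $B_m\in\F_{\tau_{m+1}}$ and that $\P(B_m|\F_{\tau_m})\ge p>0$ on $\{\tau_m<\infty\}$. Then $B_m$ occurs infinitely often a.s.\ on the event that all the $\tau_m$ are finite.

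\subsection{Estimates on a centered random walk}

Let $\uS_n:=\min_{0\le r\le n}S_r$. Put $\pi_0(x):=1$ and $\pi_r(x):=\P(-x\le S_r<\uS_{r-1})$ for $r\ge1$. The estimates below also apply to $-S$.

\begin{fact}
For $x,h\ge0$, $y\in\R$ and $n\ge1$,
\begin{align}
\P_x(\uS_n\ge0)&\le c(1+x)n^{-1/2},\label{R1}\\
\P_x(S_n\in[h,h+1],\ \uS_n\ge0)&\le c(1+x)(1+h)n^{-3/2},\label{R2}\\
\P(S_n\in[y,y+1])&\le c\,n^{-1/2},\label{R3}\\
\pi_n(x)&\le c(1+x)^2n^{-3/2}.\label{R4}
\end{align}
Moreover, $R(x):=\sum_r\pi_r(x)\sim c_Rx$ as $x\to\infty$, and $\sqrt n\,\P(\uS_n\ge0)\to\theta/c_R$. The law of $S_n/(\sigma\sqrt n)$ given $\uS_n\ge0$ converges to $\Ray$.
\end{fact}

See \cite{P95} for \eqref{R3}, \cite{B76} for the last assertion, and Section 2.2 of \cite{H15} for the rest. The next lemma consists of standard estimates (compare \cite{PP95} for (ii)). We include the short proofs.

\begin{lemma}\label{l:rw}
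{\rm(i)} For $x,h\ge0$, $\ \sum_{s\ge0}\P_x(S_s\in[h,h+1],\ \uS_s\ge0)\le c(1+h)$.

{\rm(ii)} For $x\ge0$ and $n\ge1$, $\ \P(S_r\ge-x-2\log(1+r),\ \forall r\le n)\le c(1+x)n^{-1/2}$.

{\rm(iii)} If $f$ is bounded and Lipschitz, $x\to\infty$ and $x=o(\sqrt n)$, then
$$\sqrt n\,\E_x\big[f(S_n/(\sigma\sqrt n));\ \uS_n\ge0\big]=(\theta\Ray(f)+o(1))\,x .$$
\end{lemma}

\pf{Lemma \ref{l:rw}} (i) By the Markov property at the first visit to $[h,h+1]$, we may take $x$ in this interval. Use \eqref{R3} for $s\le(1+h)^2$ and \eqref{R2} for larger $s$.

(ii) We may assume $x\le\sqrt n$. Let $g_r:=2\log(1+r)$. Decomposing at the first time $r$ at which $\uS_n$ is attained, we bound the probability by $c\sum_{r\le n}\pi_r(x+g_r)(n-r+1)^{-1/2}$. For $r\le n/2$, use $\pi_r(x+g_r)\le\pi_r(2x)+\pi_r(2g_r)$. By \eqref{R4}, these terms contribute at most $c(R(2x)+1)n^{-1/2}$. Again by \eqref{R4}, the other terms contribute at most $c(1+x+g_n)^2/n\le c(1+x)n^{-1/2}$.

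(iii) Use the same decomposition, and let $r_0:=x\sqrt n=o(n)$. By \eqref{R4}, the times $r>r_0$ contribute $O(x^2(r_0n)^{-1/2})=o(x/\sqrt n)$, and $\sum_{r\le r_0}\pi_r(x)\sim c_Rx$. For $r\le r_0$ we have $0\le S_r\le x=o(\sqrt n)$. The part of the path after time $r$ therefore contributes the factor $(\theta\Ray(f)/c_R+o(1))n^{-1/2}$, uniformly. $\Box$

\section{The minimal position at many times}\label{s:3}

The first inequality below is due to A\"id\'ekon \cite{A13}. The second says that, for large $j$, generation $t-j$ rarely reveals that $M_t$ will be low.

\begin{lemma}\label{l:key}
For $z\ge0$ and $1\le j\le t$,
$$\P(M_t\le m_t-z)\le c(1+z)e^{-z},\qquad \E\big[\P(M_t\le m_t-z\,|\,\F_{t-j})^2\big]\le c\,e^{-z}(1+zj^{-1/2}).$$
\end{lemma}

\pf{Lemma \ref{l:key}} Set $m_0:=0$, $b_s:=m_t-m_{t-s}-z$ and $h(w):=V(w)-b_{|w|}$. Then $0\le b_{s+1}-b_s\le2$. Call $w$ admissible if $h(w_r)>0$ for $1\le r\le|w|$. We first show that
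\begin{equation}\label{Bj}
B_j:=\sum_{s=0}^{t-j}\E\sum_{|w|=s,\ w\ {\rm admissible}}\varphi(h(w))\le c\,e^{-z}(1+zj^{-1/2}).
\end{equation}
By \eqref{many}, the term of index $s$ is at most
$$e^{-z}\Big(\frac t{t-s}\Big)^{3/2}\sum_{h\ge0}e^{h+1}\varphi(h)P_{s,h},\qquad P_{s,h}:=\P\big(S_s-b_s\in[h,h+1),\ S_r\ge b_r\ \forall r\le s\big).$$
For $s\le t/2$ we have $-z\le b_s\le-z+2$. So Lemma \ref{l:rw}(i) gives $\sum_{s\le t/2}P_{s,h}\le c(1+h)$.

For $s>t/2$, cut $[0,s]$ into three nearly equal parts. On the first part the walk stays above $-z$. On the last part, $S_{s-r}-S_s\ge-(h+1)-\frac32\log(1+r)$. Given the increments in these two parts, the sum of the middle increments must lie in a prescribed interval of length one. By \eqref{R1}, Lemma \ref{l:rw}(ii) and \eqref{R3}, we get $P_{s,h}\le c(1+z)(1+h)t^{-3/2}$. Summing over $t-s\ge j$ and using \eqref{phi} proves \eqref{Bj}.

For an admissible $w$ with $|w|<t$, let $\Sigma_w$ be the sum of $(1+h(v)_+)e^{-h(v)}$ over the children $v$ of $w$. Then $\Sigma_w\le e^{2-h(w)}((1+h(w))\eta_w+\widetilde\eta_w)$, so
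\begin{equation}\label{Sig}
\E[\min(1,\Sigma_w^2)\,|\,\F_{|w|}]\le c\,\varphi(h(w)).
\end{equation}
Say that $w$ crosses if it has a child $v$ with $h(v)\le0$. In that case $\Sigma_w\ge1$. If $M_t\le m_t-z$, then some admissible $w$ with $|w|<t$ crosses. This has probability at most $cB_1$, which gives the first inequality.

For $|v|<t$, let $p(v)$ be the probability, given $\F_{|v|}$, that $v$ has a descendant in $(-\infty,m_t-z]$ in generation $t$. The first inequality gives $p(v)\le c(1+h(v)_+)e^{-h(v)}$.

Now take two copies of the process that coincide up to generation $t-j$ and then evolve independently. The expectation to be bounded is the probability that each copy has a particle in $(-\infty,m_t-z]$ at time $t$. On this event, one of three things happens.
\begin{itemize}
\item An admissible $w$ with $|w|<t-j$ crosses.
\item An admissible $w$ with $|w|<t-j$ has two distinct children, one leading to such a particle in the first copy and the other in the second. Given $\F_{|w|+1}$, this has probability at most $\min(1,c\Sigma_w^2)$.
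\item An admissible $w$ with $|w|=t-j$ leads to such a particle in both copies. Given $\F_{|w|}$, this has probability $p(w)^2\le c\varphi(h(w))$.
\end{itemize}
By \eqref{Sig}, the total probability is at most $cB_j$. $\Box$

\medskip
For $\lambda>0$ let $A_t:=\{M_t>m_t+\log\lambda\}$ and $X_t:=\P(A_t|\F_k)$. For a finite nonempty set $I$ of integers, let $N:=\sum_{t\in I}\1_{A_t}$ and $\mu:=\sum_{t\in I}X_t$.

\begin{lemma}\label{l:count}
Almost surely, as $k\to\infty$, we have $X_t=\exp(-(C^*D_\infty+o(1))\lambda)$, uniformly in $t\ge k^7$ and $\lambda\in[k^{-1/4},k^{1/4}]$. Moreover, for all large $k$, all such $\lambda$ and all $I\subset[k^7,\infty)$,
\begin{equation}\label{var}
\E[(N/\mu-1)^2\,|\,\F_k]\le2k^{-1/5}+2k/\mu .
\end{equation}
\end{lemma}

\pf{Lemma \ref{l:count}} For $|u|=k$ put $z_u:=V(u)-\log\lambda-(m_t-m_{t-k})$, and let $A^u:=\{M^u_{t-k}>m_{t-k}-z_u\}$. Then $A_t=\bigcap_uA^u$, and these events are independent given $\F_k$. By Fact \ref{f:brw}(b), $\min_uz_u\to\infty$ and $W_k\log k\to0$. Hence
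$$\sum_uz_ue^{-z_u}=(D_\infty+o(1))\lambda .$$
Apply Fact \ref{f:brw}(d) to the particles with $V(u)\le k^3=o(\sqrt t)$. The others are negligible by Lemma \ref{l:key} and \eqref{far}. This proves the estimate of $X_t$.

Let $Y_t:=\P(A_t|\F_{t-k})=\prod_uY^u$, where $Y^u:=\P(A^u|\F_{t-k})$. Given $\F_k$, the variables $Y^u$ are independent, with means at least $\frac12$. By Lemma \ref{l:key} with $(t-k,k)$ in place of $(t,j)$, the sum of their conditional variances is at most
$$c\sum_ue^{-z_u}(1+z_uk^{-1/2})=O(k^{-1/4}(\log k)^2).$$
Therefore $\E[(Y_t/X_t-1)^2|\F_k]\le k^{-1/5}$ for large $k$. By Minkowski's inequality, $\sum_{t\in I}(Y_t-X_t)$ has conditional second moment at most $k^{-1/5}\mu^2$.

Within each residue class modulo $k$, the variables $\1_{A_t}-Y_t$ are orthogonal given $\F_k$, with second moments at most $X_t$. So $\sum_{t\in I}(\1_{A_t}-Y_t)$ has conditional second moment at most $k\mu$. This proves \eqref{var}. $\Box$

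\begin{proposition}\label{p:min}
{\rm(i)} $\P^*$-a.s., $\ \limsup_nC^*D_\infty e^{M_n}/(n^{3/2}\log n)\le1$.

{\rm(ii)} For $a,\beta>0$, as $n\to\infty$,
$$\P\big(\beta C^*D_\infty<1,\ \ e^{M_t}\le\beta t^{3/2}\log n\ \ \forall t\in[n,(1+a)n]\big)\to0 .$$

{\rm(iii)} Almost surely, for all $\lambda>0$, $\ \frac1n\#\{t\le n:e^{M_t}>\lambda t^{3/2}\}\to e^{-\lambda C^*D_\infty}$.
\end{proposition}

\pf{Proposition \ref{p:min}} For (i) and (ii), take $\lambda=\beta\log n$ and $k=\lfloor(\log n)^5\rfloor$.

(i) Let $\gamma>0$. The events $A_n\cap\{X_n\le n^{-1-\gamma}\}$ have summable probabilities. On $\{\beta C^*D_\infty>1+\gamma\}$, Lemma \ref{l:count} gives $X_n\le n^{-1-\gamma}$ for large $n$, so $A_n$ occurs finitely often. Let $\beta$ and $\gamma$ range over the positive rationals.

(ii) Let $I$ be the set of integers in $[n,(1+a)n]$. On $\{\beta C^*D_\infty<1\}$ we have $\mu=n^{1-\beta C^*D_\infty+o(1)}$, so $k/\mu\to0$. By \eqref{var}, $\P(N=0|\F_k)\to0$ a.s.\ on this event. Now use $\P(N=0,\ \P(N=0|\F_k)\le\varepsilon)\le\varepsilon$.

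(iii) Fix $\lambda$, and take $n=i^{80}$, $k=i^{10}$ and $I=[k^7,n]\cap\mathbb Z$. Then $\mu/n\to e^{-\lambda C^*D_\infty}$, and the left side of \eqref{var} is at most $3i^{-2}$ for large $i$. By Chebyshev's inequality and Borel--Cantelli, $N/\mu\to1$ a.s. Monotonicity in $n$ and in $\lambda$ completes the proof. $\Box$

\medskip
In particular, $\P^*$-a.s.,
\begin{equation}\label{2log}
M_n\le2\log n\qquad\hbox{for all large }n .
\end{equation}

\section{Proofs of Theorems \ref{t:main} and \ref{t:SH}}\label{s:4}

\subsection{A decomposition of the additive martingale}\label{s:dec}

Fix $\alpha>0$ and $a\in(0,\frac14)$. Here $n$ runs along the sequence $n_i:=\lfloor(1+a)^i\rfloor$, and limits and series are taken in $i$. Put
$$\ell:=\log n,\qquad k:=\lfloor n^{1/7}\rfloor,\qquad b:=\ell/2+H,\qquad b_0:=\ell/2-3\log\ell .$$
The height $H$ and an integer $j$ are chosen in one of two ways:
\begin{itemize}
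\item[(A)] $H=\delta\ell/2$ and $j=\lceil\ell^6\rceil$, with $\delta\in(0,1)$;
\item[(B)] under \eqref{int3}, $H=(3/\varepsilon_0)\log\ell$ and $j=\lceil\ell^{2+2\gamma}\rceil$, with $\gamma\in(0,1)$.
\end{itemize}
Since $\ell$ is of order $i$, the series $\sum H/\sqrt j$ converges in both cases. So does the series of
$$\varepsilon_n:=\sum_{h\ge H-1}(h+\ell)\,e^h\,\E\min(1,e^{-2h}\eta^2).$$
In case (A), this follows from \eqref{phi} after exchanging the sums over $i$ and $h$. In case (B), the bound $\min(1,y^2)\le y^{1+\varepsilon_0}$ gives $\varepsilon_n=O(\ell^{-2})$.

Consider a particle $u$ with $k\le|u|\le2n$ and $\uV(u)\ge-\alpha$. We call it
\begin{itemize}
\item {\it high} if $V(u_r)\ge b$ for $k\le r\le|u|$;
\item {\it marked} if $V(u)<b$ and $V(u_r)\ge b$ for $k\le r<|u|$;
\item {\it allowed} if $V(u_r)\ge b_0$ for $n/2\le r\le|u|$.
\end{itemize}
A lineage contains at most one marked particle. So by \eqref{many} and \eqref{R1}, for $r\ge k$,
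\begin{equation}\label{mass}
\E\sum_{w\ {\rm marked},\ |w|\ge r}e^{-V(w)}\le\P(\uS_r\ge-\alpha)\le c\,r^{-1/2}.
\end{equation}

For a marked $w$ and $|w|\le t\le2n$, let $Y^w_t$ be the sum of $e^{-V(u)}$ over the allowed descendants $u$ of $w$ in generation $t$. We count $w$ as its own descendant. This is a nonnegative supermartingale in $t$. By \eqref{many} and \eqref{R1},
\begin{equation}\label{decay}
\E[Y^w_t|\F_{|w|}]\le c\,e^{-V(w)}(1+t-|w|)^{-1/2}\times
\begin{cases}H&\hbox{if }|w|\ge n/2,\\ \ell&\hbox{otherwise.}\end{cases}
\end{equation}
For $t\in[n,2n]$ define the high, old and young masses
$$W^{\rm h}_t:=\sum_{|u|=t,\ u\ {\rm high}}e^{-V(u)},\qquad W^{\rm o}_t:=\sum_{|w|\le t-j}Y^w_t,\qquad W^{\rm y}_t:=\sum_{t-j<|w|\le t}Y^w_t,$$
where $w$ ranges over the marked particles. By Fact \ref{f:brw}(b), a.s.\ on $\Omega_\alpha$ and for large $i$, all particles of generations $n$ to $2n$ are allowed. Then
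\begin{equation}\label{dec}
W_t=W^{\rm h}_t+W^{\rm o}_t+W^{\rm y}_t,\qquad n\le t\le2n .
\end{equation}

We begin with the high particles. Let $f:\R\to[0,1]$ have Lipschitz constant $L$, and let $T:=n_{i+1}$. If $f\equiv1$, take $L:=0$ and $T:=2n$ instead. For $k\le r\le T$ put
$$g_r(x):=\E_x\Big[f\Big(\frac{S_{T-r}}{\sigma\sqrt n}\Big);\ \uS_{(n-r)_+}\ge b\Big],\qquad U_r:=\sqrt n\sum_{|u|=r,\ u\ {\rm high}}e^{-V(u)}g_r(V(u)).$$

\begin{lemma}\label{l:high}
Almost surely, $\max_{k\le s\le t\le T}(U_t-U_s)\to0$ and $\limsup U_k\le\theta D_\infty(\Ray(f)+L\sqrt a)$.
\end{lemma}

\pf{Lemma \ref{l:high}} For a high particle $w$ with $|w|=r<T$, let $\zeta_w$ be the sum of $\sqrt n\,e^{-V(v)}g_{r+1}(V(v))$ over its children $v$. Since $g_{r+1}$ vanishes below $b$, we have $U_{r+1}=\sum_w\zeta_w$. By \eqref{many} and the Markov property,
$$\E[\zeta_w|\F_r]\le\sqrt n\,e^{-V(w)}g_r(V(w)).$$
Let $\bar\zeta_w:=\zeta_w\1_{(\zeta_w\le1)}$. With all sums running over high particles, set
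$$Z_t:=\sum_{k\le|w|<t}\big(\bar\zeta_w-\E[\bar\zeta_w|\F_{|w|}]\big),\qquad\Theta:=\E\sum_{k\le|w|<T}\min(1,\zeta_w^2).$$
Outside an event of probability at most $\Theta$, every $\zeta_w$ is at most $1$. In that case $U_t-U_s\le Z_t-Z_s$ for $s\le t$. Also $Z$ is a martingale with $\E Z_T^2\le\Theta$. By Doob's inequality, the first assertion will follow if $\sum_i\Theta<\infty$.

By \eqref{many} and \eqref{R2}, for $x\ge0$,
\begin{equation}\label{number}
\E\,\#\{|w|=r:\ \uV(w)\ge-\alpha,\ V(w)\in[x,x+1)\}\le c(1+x)e^xr^{-3/2}.
\end{equation}
If $r<n/2$, then \eqref{R1} gives $\zeta_w\le c\,e^{-V(w)}((1+V(w))\eta_w+\widetilde\eta_w)$. Hence $\E[\min(1,\zeta_w^2)|\F_r]\le c\varphi(V(w))$. By \eqref{number} and \eqref{phi}, these generations contribute at most $ck^{-1/2}$ to $\Theta$.

If $r\ge n/2$, then $\zeta_w\le e^{-h}\eta_w$, where $h:=\lfloor V(w)-\ell/2\rfloor\ge H-1$. By \eqref{number} with $x=\ell/2+h$, these generations contribute at most $c\varepsilon_n$. So $\sum_i\Theta<\infty$.

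For the second assertion, note that $b\ge0$ and $\E|S_{T-n}|\le\sigma\sqrt{T-n}$. Thus
$$g_k(x)\le\E_x\Big[f\Big(\frac{S_{n-k}}{\sigma\sqrt n}\Big)+L\sqrt{(T-n)/n}\,;\ \uS_{n-k}\ge0\Big].$$
Apply Lemma \ref{l:rw}(iii) to the particles with $V(u)\le k^3=o(\sqrt n)$, recalling that $M_k\to\infty$. The others are negligible by \eqref{R1} and \eqref{far}. Since $D_k\to D_\infty$, the assertion follows. $\Box$

\medskip
If $f\equiv1$, then $U_t=\sqrt nW^{\rm h}_t$ for $t\ge n$. Hence, almost surely,
\begin{equation}\label{high}
\limsup\max_{n\le t\le2n}\sqrt n\,W_t^{\rm h}\le\theta D_\infty .
\end{equation}

\begin{lemma}\label{l:old}
Almost surely, $\max_{n\le t\le2n}\sqrt n\,W^{\rm o}_t\to0$.
\end{lemma}

\pf{Lemma \ref{l:old}} Let $\tau$ be the first $t\in[n,2n]$ with $\sqrt nW_t^{\rm o}>\varepsilon$, or $2n$ if there is none. A marked particle $w$ contributes to $W^{\rm o}_t$ only for $t\ge t_w:=\max(n,|w|+j)$. Apply optional stopping to each $Y^w$, then use \eqref{decay} and \eqref{mass}, separating $|w|<n/2$ from $|w|\ge n/2$. This gives
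$$\E W^{\rm o}_\tau\le\E\sum_{w\ {\rm marked},\ t_w\le2n}Y^w_{t_w}\le\frac{c\,\ell}{\sqrt{kn}}+\frac{c\,H}{\sqrt{nj}} .$$
So the maximum exceeds $\varepsilon$ with probability at most $c\varepsilon^{-1}(\ell k^{-1/2}+Hj^{-1/2})$, which is summable. $\Box$

\subsection{Proof of Theorem \ref{t:SH}}

We make the choice (A). It remains to control the young mass at times when the minimum is not low.

\begin{lemma}\label{l:young}
Let $\varepsilon>0$. Almost surely, for large $i$, there is no $t\in[n,2n]$ such that $\sqrt nW^{\rm y}_t>\varepsilon$ and $M_t\ge(\frac12+\delta)\ell$.
\end{lemma}

\pf{Lemma \ref{l:young}} Let $\tau$ be the first such $t$, or $\infty$ if there is none. Put $\vartheta:=\inf\{s\ge0:M_s\ge H\}$, and define $\vartheta^w$ in the same way for the subtree of $w$.

Suppose that $w$ contributes to $W^{\rm y}_\tau$. Then $|w|\ge n/2$ and $M^w_{\tau-|w|}\ge(\frac12+\delta)\ell-b=H$. Hence $\vartheta^w\le j$ and $|w|+\vartheta^w\le\tau$. Apply optional stopping to the nonnegative martingale $W^w_{t-|w|}$, from the stopping time $|w|+\vartheta^w$ on. With \eqref{mass}, we obtain
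$$\E[W^{\rm y}_\tau;\tau<\infty]\le\E\sum_{w\ {\rm marked},\ |w|\ge n/2}e^{-V(w)}W^w_{\vartheta^w}\1_{(\vartheta^w\le j)}\le\frac c{\sqrt n}\,\E[W_\vartheta;\vartheta\le j]=\frac c{\sqrt n}\,\Q(\vartheta\le j).$$
So $\P(\tau<\infty)\le c\varepsilon^{-1}\Q(\vartheta\le j)$, and it suffices to show that $\Q(\vartheta\le j)=O(\ell^{-3/2})$.

Let $q:=\lfloor\sqrt\ell\rfloor$ and $G:=\{\max_{r\le q}V(\xi_r)<H/2\}$. Kolmogorov's inequality gives $\Q(G^c)\le4\sigma^2q/H^2=O(\ell^{-3/2})$. On $G$ we have $\vartheta>q$.

By supercriticality and \eqref{2log}, we can fix $K$ so large that both of the following are positive:
$$p:=\Q(\xi_1\hbox{ has a brother in }(-\infty,K]),\qquad p':=\P(M_s\le K+2\log(1+s)\ \ \forall s\ge0).$$
Call $r\in[1,q]$ good if the lowest brother $v$ of $\xi_r$ exists, $V(v)-V(\xi_{r-1})\le K$, and $M^v_s\le K+2\log(1+s)$ for all $s$. Under $\Q$, the indices are good independently, each with probability $pp'$.

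If $G$ holds and some index is good, then for $q<s\le j$ and large $n$,
$$M_s\le H/2+2K+2\log(1+j)<H .$$
Thus $\Q(\vartheta\le j)\le\Q(G^c)+(1-pp')^q=O(\ell^{-3/2})$. $\Box$

\pf{Theorem \ref{t:SH}} Combine \eqref{dec}, \eqref{high} and Lemmas \ref{l:old} and \ref{l:young}, for $t\in[n_i,n_{i+1}]$. Almost surely on $\Omega_\alpha$, the upper limit in the theorem is at most $\sqrt{1+a}\,\theta D_\infty$. Let $a\to0$ and $\alpha\to\infty$.

For the reverse inequality, note that $M_n/\log n\to\frac32$ and $\sqrt nW_n\to\theta D_\infty$ in $\P^*$-probability. Both limits therefore hold a.s.\ along a subsequence. $\Box$

\subsection{Proof of the upper limit in Theorem \ref{t:main}}

If $M_n<\log n$, then $W_ne^{M_n}\le nW_n=o(n)$. Along the other times, Theorem \ref{t:SH} with $\delta=\frac12$ and Proposition \ref{p:min}(i) give
$$W_ne^{M_n}\le(1+o(1))\,\frac{\theta D_\infty}{\sqrt n}\cdot\frac{n^{3/2}\log n}{C^*D_\infty}.$$
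So the upper limit is at most $\theta/C^*$.

For the converse, fix $a\in(0,1)$ and let $n$ be any large integer. Put $T:=\lfloor(1+a)n\rfloor$ and $y:=\theta D_n/\sqrt T$. Let $\tau$ be the first $t\ge n$ with $W_t\le(1-a)y$. On $\{\tau\le T,\ y>0\}$, Markov's inequality gives
$$\P\big(W_T\le(1-a/2)y\,\big|\,\F_\tau\big)\ge a/2 .$$
By \eqref{SH}, $\P(y>0,\ W_T\le(1-a/2)y)\to0$. Hence $\P^*(\tau\le T)\to0$. In other words, $W_t>(1-a)y$ for all $t\in[n,T]$, with $\P^*$-probability tending to one.

Now fix $\beta>0$ and apply Proposition \ref{p:min}(ii). On $\{0<\beta C^*D_\infty<1\}$, outside an event of vanishing probability, some $t\in[n,T]$ satisfies
$$W_te^{M_t}\ge(1-a)\,\theta D_nT^{-1/2}\,\beta t^{3/2}\log n .$$
Therefore the upper limit is at least $(1-a)(1+a)^{-1/2}\theta\beta D_\infty$ a.s.\ on this set. Let $a\to0$ and take the supremum over rational $\beta$. $\Box$

\subsection{Proof of the lower limit in Theorem \ref{t:main}}

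Let $\Lambda:=\liminf_nW_ne^{M_n}$. Each $\rho_x$ is finite, because $\P(S_1<0)>0$.

\medskip\noindent{\it Step 1: $\Lambda<\infty$, $\P^*$-a.s.} Fix $\varepsilon>0$, and choose $m$ with $(1-c_0)^m\le\varepsilon$. The population tends to infinity on survival. So there are $r$ and $x$ such that generation $r$ has at least $m$ particles below $x$, outside a part of the survival set of probability at most $\varepsilon$.

Apply Fact \ref{f:brw}(c) to these particles. For large $n$, outside a part of the survival set of probability at most $2\varepsilon$, some $t\in(n,3n]$ has $M_t\le\frac12\log n+K+x$.

Next, $\sum_{|u|=t}e^{-V(u)}\1_{(\uV(u)\ge-\alpha)}$ is a nonnegative supermartingale with mean at most $c(1+\alpha)t^{-1/2}$. Hence
$$\P\Big(\sup_{t\ge n}\sqrt nW_t>y\Big)\le e^{-\alpha}+c(1+\alpha)/y\le\varepsilon$$
for suitable $\alpha$ and $y$. Letting $n\to\infty$, we find that $\Lambda\le ye^{K+x}$ outside a part of the survival set of probability at most $3\varepsilon$.

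\medskip\noindent{\it Step 2: $\Lambda\ge\rho$.} By \eqref{R3}, for some constant $C$ the walk $S$ leaves the interval $[-\alpha,3\log n]$ within $C(\log n)^2$ steps with probability at least $\frac12$, from any starting point. So by \eqref{many}, the expected number of particles of generation $n$ whose ancestors all lie in this interval is at most $n^3\exp(-cn/(\log n)^2)$. This is summable.

Fix $x>0$. Together with \eqref{2log}, this shows that $\P^*$-a.s., for large $n$, a minimal particle of generation $n$ has an ancestor $w$ with $V(w)\ge M_n+x$. With $s:=n-|w|$, we have $M^w_s=M_n-V(w)\le-x$ and
$$W_ne^{M_n}\ge W^w_se^{M^w_s}.$$
There are only countably many pairs $(w,s)$, so the right side is at least $\rho_x$ almost surely. Thus $\Lambda\ge\rho$. By Step 1, $\rho<\infty$.

\medskip\noindent{\it Step 3: $\Lambda\le\rho$.} Fix $x,y>0$ and $y'>\rho_x$. Choose $s$ with $p:=\P(M_s\le-x,\ W_se^{M_s}\le y')>0$. Let $\tau_1<\tau_2<\cdots$ be successive times, at least $s$ apart, at which the population is nonempty and $W_te^{M_t}\le y$. They are all finite on survival if $\Lambda<y$.

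Let $w$ be the first minimal particle of generation $\tau_m$. Let $B_m$ be the event that $M^w_s\le-x$, that $W^w_se^{M^w_s}\le y'$, and that the particles not descending from $w$ contribute at most $2W_{\tau_m}$ to $W_{\tau_m+s}$. By independence and Markov's inequality, $\P(B_m|\F_{\tau_m})\ge p/2$. So $B_m$ occurs infinitely often. On $B_m$, with $t:=\tau_m+s$,
$$W_te^{M_t}\le\big(e^{-V(w)}W^w_s+2W_{\tau_m}\big)e^{V(w)+M^w_s}\le y'+2ye^{-x}.$$
Hence $\Lambda\le\rho_x+2ye^{-x}$, $\P^*$-a.s.\ on $\{\Lambda<y\}$. Let $x\to\infty$ and then $y\to\infty$, and use Step 1. $\Box$

\section{Proof of Theorem \ref{t:gibbs}}\label{s:5}

We use Section \ref{s:dec} with the choice (B), and argue on $\Omega_\alpha$ and on survival. For $\varepsilon>0$ let
$$J_i(\varepsilon):=\#\{t\in[n,2n]:\ \sqrt nW^{\rm y}_t>\varepsilon\}.$$
By \eqref{decay} and \eqref{mass},
$$\E J_i(\varepsilon)\le c\varepsilon^{-1}\sum_{s<j}H(1+s)^{-1/2}\le c\varepsilon^{-1}i^{1+2\gamma}.$$
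So $\sum_ii^{-2-3\gamma}J_i(\varepsilon)<\infty$ a.s., which implies
\begin{equation}\label{J}
\sum_{i'\le i}J_{i'}(\varepsilon)=O(i^{2+3\gamma})\qquad\hbox{a.s.}
\end{equation}

\pf{(ii)} By \eqref{liminf}, only finitely many $t$ have $\sqrt tW_t<\theta D_\infty-\varepsilon$. Choose a rational $a$ with $(\sqrt{1+a}-1)\theta D_\infty<\varepsilon/3$. By \eqref{dec}, \eqref{high} and Lemma \ref{l:old}, for large $i$, every $t\in[n_i,n_{i+1}]$ with $\sqrt tW_t>\theta D_\infty+\varepsilon$ is counted by $J_i(\varepsilon/4)$. Since $\gamma$ is arbitrary, \eqref{J} gives the upper bound.

For the lower bound, \eqref{liminf} provides $c_1>0$ such that $\P(W_s\ge c_1(1+s)^{-1/2}\ \forall s\ge0)>0$. Let $\tau_m$ be successive times, with $\tau_{m+1}\ge2\tau_m$, at which $M_t\le\frac12\log t-\log\log t$. They are all finite by Fact \ref{f:brw}(b).

Let $w$ be the first minimal particle of generation $\tau_m$. By L\'evy's lemma, for infinitely many $m$ we have $W^w_s\ge c_1(1+s)^{-1/2}$ for all $s\le\tau_m$. For these $m$,
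$$\sqrt{\tau_m+s}\;W_{\tau_m+s}\ge c_1(1+s)^{-1/2}\log\tau_m .$$
The right side tends to infinity uniformly in $s\le(\log\tau_m)^{2-\gamma}$. Hence $N_{2\tau_m}(\varepsilon)\ge(\log\tau_m)^{2-\gamma}$ for infinitely many $m$. $\Box$

\pf{(iii)} By (ii), for every $\varepsilon>0$ we have $|\sqrt tW_t-\theta D_\infty|\le\varepsilon$ outside a set of density zero. Now apply Proposition \ref{p:min}(iii), with $\lambda$ close to $x/(C^*D_\infty)$. $\Box$

\pf{(i)} All estimates below are uniform in $t\in[n_i,n_{i+1}]$. We first bound the high mass from below. By \eqref{J}, for large $i$ there is $t'\in[n_{i+1},(1+a)n_{i+1}]\subset[n,2n]$ with $\sqrt nW^{\rm y}_{t'}\le a$. Use Lemma \ref{l:high} with $f\equiv1$, and then \eqref{dec}, Lemma \ref{l:old} and \eqref{liminf}. This gives
\begin{equation}\label{lowh}
\sqrt nW^{\rm h}_t\ge\sqrt nW^{\rm h}_{t'}-o(1)\ge\frac{\theta D_\infty}{1+a}-a-o(1).
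\end{equation}

For a function $f$, write
$$\Phi_t(f):=\sqrt n\sum_{|u|=t,\ u\ {\rm high}}e^{-V(u)}f\Big(\frac{V(u)}{\sigma\sqrt n}\Big).$$
Let $f:\R\to[0,1]$ have Lipschitz constant $L$. For $x\ge b$ we have $g_t(x)\ge f(x/(\sigma\sqrt n))-L\sqrt a-o(1)$. So Lemma \ref{l:high} and \eqref{high} give
$$\Phi_t(f)\le\theta D_\infty\big(\Ray(f)+2L\sqrt a\big)+o(1).$$
Apply this to $f$ and to $1-f$, and use \eqref{lowh}. By linearity, for each bounded Lipschitz $f$,
$$|\Phi_t(f)-\theta D_\infty\Ray(f)|\le c_f\sqrt a\,(1+D_\infty)+o(1).$$
Replacing $n$ by $t$ in the two normalizations changes $\Phi_t(f)$ by at most $c_f(a\Phi_t(1)+\Phi_t(f_a))$, where $f_a(x):=\min(1,a|x|)$. By the upper bound above, this is also at most $c_f\sqrt a\,(1+D_\infty)+o(1)$.

Now suppose that $f(0)=0$. The old particles are negligible by Lemma \ref{l:old}. By Fact \ref{f:brw}(b), the young particles with $V(u)\le n^{1/3}$ contribute $O(n^{-1/6}\ell^2)$.

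Consider the remaining young particles. By \eqref{many} and \eqref{mass}, their mass, multiplied by $\sqrt n$ and summed over $t\in[n,2n]$, has expectation at most
$$c\sum_{s<j}\P(S_s>n^{1/3}-b)\le c\,j^2n^{-2/3}.$$
This is summable in $i$, so they are negligible too. Letting $a\to0$ and $\alpha\to\infty$ proves the first assertion.

For the second assertion, apply the first to $f-f(0)$, with $f$ in a countable convergence-determining family of bounded Lipschitz functions. Then divide by $\sqrt nW_n$, which is bounded away from zero by \eqref{liminf}. $\Box$

\end{document}
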